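# Band-Edge Decimation of Bloch Electrons in a Magnetic Field: A Strange Attractor Throughout the Critical Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bloch electrons with next nearest neighbor hopping at inverse golden mean flux. We prove that, everywhere in the closed critical phase, one step of the band-edge decimation is asymptotically equivalent to an explicit piecewise linear change of the couplings and the phase. For almost every phase, the flow therefore converges exponentially to a universal attractor of positive entropy, and almost all couplings share one invariant distribution. Averaged over the phase, the flow has limit cycles at a dense set of couplings. The map reproduces the periods 3, 6 and 12 that were found numerically.

## I. Introduction

The Harper equation is critical at a single value of its coupling. A strong next nearest neighbor hopping widens this point into a two-dimensional critical (C) phase [1].

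Ketoja, Satija and Chaves [2] studied this phase by decimation at the band edge. They observed limit cycles at six special points and conjectured that most of the phase is attracted to one strange set. They left open the behavior on the boundary with the localized phase. Ketoja and Satija [3] then found a similar set in the strong coupling limit. There they conjectured cycles for all rational values of an angle attached to the hopping.

In the strong coupling limit the recursion is scalar, and Mestel and Osbaldestin [4] analyzed its attractor rigorously. For the Harper equation, Koch [5] proved the existence of a renormalization 3-cycle, and universality in a restricted symmetric setting. Koch and Kocić [6] found further periodic orbits. Inside the C phase, the Lyapunov exponent [7], the spectral type [8] and bounds on the dimension of the spectrum [9] are known. Renormalized couplings have been computed for rational approximants [1,10]. We know of no earlier convergence theorem for the decimation flow in this phase.

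In this paper we prove such a theorem for all couplings of the closed C phase. We identify the motion on the attractor and locate its limit cycles. The results hold for almost every phase $\phi$, or in distribution over $\phi$. They do not give convergence at the single site $i=0$ for the exceptional phase $\phi=1/2$ used in Ref. [2].

The proof rests on a common solution of the equations with fluxes $\sigma$ and $1/\sigma$. This pair is Faddeev's modular double [11], which was applied to rational flux in Ref. [12]. Renormalizing through a solution adapted to both shifts is the idea of monodromization, due to Buslaev and Fedotov [13]. The new ingredient is to let the solution jump across the real axis by a positive measure built from the two ground states. The renormalized equation then stays in the original two-parameter family.

Section II introduces the model and the map of its couplings. Section III defines the decimation and states the main estimate, which is proved in Sections IV and V. Limit cycles are treated in Section VI and the strange attractor in Section VII. Section VIII gives our conclusions.

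## II. Tight Binding Model and the Map of Its Couplings

Let $\sigma=(\sqrt5-1)/2$ and set the next nearest neighbor hopping equal to 1. The model is

$$a(\phi+(i+\tfrac12)\sigma)\psi_{i+1}+a(\phi+(i-\tfrac12)\sigma)\psi_{i-1}+V(\phi+i\sigma)\psi_i=E\psi_i, \tag{1}$$

where $a(x)=t_a+2\cos2\pi x$ and $V(x)=2t_b\cos2\pi x$. In the variables $\lambda=t_b/t_a$ and $\alpha=2/t_a$ of Ref. [2], the closed C phase is $\alpha\ge1$, $0\le\lambda\le\alpha$. It borders the extended phase along the line AC ($\alpha=1$) and the localized phase along CE ($\lambda=\alpha$).

We allow all $|t_a|,|t_b|\le2$ and use two symmetries:

- The change $(t_a,\phi,E)\to(-t_a,\phi+\frac12,-E)$ preserves the solutions. We may therefore always take $E$ to be the top of the spectrum.
- The change $(t_a,t_b,\phi)\to(-t_a,-t_b,\phi+\frac12)$ multiplies $\psi_i$ by $(-1)^i$.

We use one result from spectral theory [7]: *for $0<t_a,t_b\le2$, the Lyapunov exponent of Eq. (1) vanishes on the spectrum.*

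Up to the second symmetry, every pair of couplings can be written as

$$t_a=2\cos\pi(u+v),\qquad t_b=2\cos\pi(u-v),\qquad \xi=(u,v)\in\Omega=(-\tfrac12,\tfrac12]^2 .$$

The angles $\theta_a=|u+v|/2$ and $\theta_b=|u-v|/2$ satisfy

$$\theta_a+\theta_b\le\tfrac12. \tag{2}$$

The lower band edge at $(\lambda,\alpha)$ corresponds to $u,v\equiv\frac12-r_a\pm r_b \pmod 1$, where

$$r_a=\frac{\arccos(1/\alpha)}{2\pi},\qquad r_b=\frac{\arccos(\lambda/\alpha)}{2\pi}.$$

The map that governs the flow is

$$S(u)=\frac u\sigma-\frac12\operatorname{sgn}u,\qquad S\xi=(S(u),S(v)),$$

with $\operatorname{sgn}0=-1$. It maps $\Omega$ onto itself. We put $e(\xi)=0$ if $\operatorname{sgn}u=\operatorname{sgn}v$, and $e(\xi)=1$ otherwise.

## III. Decimation Scheme and the Ground State

Let $F_n$ be the Fibonacci numbers. As in Ref. [2], the decimation functions are defined by requiring

$$\psi_{F_{n+1}}=c_n(\phi)\psi_{F_n}+d_n(\phi)\psi_0$$

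for all solutions of Eq. (1). At site $i$ they are the same functions evaluated at $\phi+i\sigma$. We also follow the scaling ratio $\zeta_n=\psi_{F_n}/\psi_0$ of the ground state, which is constructed in Lemma 1.

The state of the flow is the triple of rescaled functions

$$X_n(\xi,\phi):\quad w\mapsto(c_n,d_n,\zeta_n)\big(\phi+w(-\sigma)^n\big),\qquad |w|\le3,$$

each taken up to an overall sign. The distance between two states is

$$\operatorname{dist}(X,X')=\min_{\pm,\pm,\pm}\int\min\Big\{1,\sum_{j=1}^3\big|\log(\pm X_j/X_j')\big|\Big\}\,d\omega(w).$$

Here $\omega$ is Lebesgue measure on $[-3,3]$ plus a unit mass at $0$, and the logarithm of a negative number counts as infinite. This metric is complete and separable. It controls the values at $w=0$, and limits in it are finite and nonzero almost everywhere.

Unless stated otherwise, the positive constants $C$, $c$ and $\rho<1$ are independent of the couplings. They may change from line to line.

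**Theorem 1.** *For all $\xi\in\Omega$ and $n\ge2$,*

$$\int_{-2}^{2}\operatorname{dist}\Big(X_{n+1}(\xi,x),\;X_n\big(S\xi,-\tfrac x\sigma+\tfrac{e(\xi)}2\big)\Big)\,dx\le C\rho^n .$$

We first study the ground state. Take a phase $x$ at which no hopping vanishes. Changing the signs of the $\psi_k$ replaces the hoppings by $a_k=|a(x+(k+\frac12)\sigma)|$. We use this gauge in the rest of the section.

Let $G(i,j)$ be the solution in $j$ with $G(i,i)=0$ and $G(i,i+1)=1/a_i$. For $i<j$, it equals the determinant of $E-H$ on the sites strictly between $i$ and $j$, divided by $a_i\cdots a_{j-1}$. Here $H$ is the operator in Eq. (1). Since $E$ is the top of the spectrum, $G(i,j)>0$. We have

$$|c_n|=\frac{G(0,F_{n+1})}{G(0,F_n)},\qquad |d_n|=\frac{G(F_n,F_{n+1})}{G(0,F_n)},$$

and the signs of $c_n$ and $-d_n$ are products of signs of hoppings. For $i<j<k<l$, the Plücker identity reads

$$G(i,k)G(j,l)=G(i,j)G(k,l)+G(i,l)G(j,k). \tag{3}$$

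Given a positive solution with $\psi_0=1$, define $R_0=0$ and $R_{k+1}-R_k=1/(a_k\psi_k\psi_{k+1})$. Then $G(i,j)=\psi_i\psi_j(R_j-R_i)$. The quantities $\Gamma_N^\pm(x)=\pm R_{\pm N}$ satisfy

$$\Gamma_N^-(x+N\sigma)=\psi_N^2\,\Gamma_N^+(x),\qquad G(0,N)^2=\Gamma^+_N(x)\,\Gamma^-_N(x+N\sigma). \tag{4}$$

**Lemma 1.** *For almost every $x$ there is exactly one positive solution with $\psi_0=1$. It satisfies $\log\psi_j=o(|j|)$, and*

$$\int_0^1\frac{dx}{\Gamma_N^\pm(x)}\le\frac CN .$$

*Proof.* By Eq. (3), $m_N=G(1,N)/G(0,N)$ increases with $N$. Put $f(N)=\int_0^1\log G(0,N)\,dx$. Since $\int\log m_N=f(N-1)-f(N)$, the function $f$ is concave. Call its limiting slope $\ell$.

Let $N$ belong to the sequence $3,4,5,6,8,10,13,\dots$ of Fibonacci numbers and their doubles. Then $N\sigma\equiv\delta\pmod1$ with $|\delta|\le C/N$. Let $T_j(x)$ be $G(0,jN)$ at the phase $x-j\delta/2$. Apply Eq. (3) to the sites $0,N,2N,3N$ and to $0,2N,3N,5N$. This gives

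$$T_2(x-\tfrac\delta2)T_2(x+\tfrac\delta2)=T_1(x-\delta)T_1(x+\delta)+T_1(x)T_3(x),$$

$$T_2(x-\tfrac{3\delta}2)T_2(x+\tfrac{3\delta}2)\le T_3(x-\delta)T_3(x+\delta).$$

Each $T_j$ is the modulus of a ratio of products of $O(N)$ factors $e^{2\pi ix}-z$. The symmetric second difference of $\log|e^{2\pi ix}-z|$ with step $h$ has $L^1$ norm at most $C|h|$. For $|z|=1$ this is a direct estimate, and for other $z$ it follows by Poisson averaging.

Hence the functions $\tau_j=\log T_j(x)$ obey

$$2\tau_2\le\max(2\tau_1,\tau_1+\tau_3)+\Delta,\qquad \tau_2\le\tau_3+\Delta,$$

with $\Delta\ge0$ and $\int\Delta\le C$. Whichever term is the maximum, $2\tau_2\le\tau_1+\tau_3+2\Delta$. Integration gives

$$f(2N)-f(N)\le f(3N)-f(2N)+C .$$

The next member $N'$ of the sequence is at most $3N/2$. By concavity, the mean slope of $f$ on $[N,2N]$ exceeds that on $[N',2N']$ by at most $C/N$. Summing along the geometrically growing sequence, we obtain

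$$\ell\le f(k+1)-f(k)\le\ell+C/k\qquad\text{for all }k\ge1. \tag{5}$$

For $t_at_b\neq0$, the vanishing of the Lyapunov exponent gives $\ell\le0$. Each $f(k)$ is continuous in the couplings, so Eq. (5) shows that $\ell$ is continuous too. Thus $\ell\le0$ for all couplings.

Equation (1) gives $a_0m_N\le C$. Therefore $m=\lim m_N$ is the ratio $\psi_1/\psi_0$ of a positive solution, and $\int\log m=-\ell$. For any positive solution,

$$\frac{\psi_1}{\psi_0}-m_N=\frac1{a_0\Gamma_N^+}, \tag{6}$$

so $m$ is the smallest possible ratio. By reflection, the largest is $1/m(-x-\sigma)$, whose logarithm has integral $\ell$. Thus $-\ell\le\ell\le0$. It follows that $\ell=0$ and that the two ratios agree almost everywhere.

The ergodic theorem now gives $\log\psi_j=o(|j|)$. Finally, Eqs. (5) and (6) give

$$\int\frac{dx}{a_0m\,\Gamma_N^+}\le\int\log\frac m{m_N}\,dx\le\frac CN,$$

and $a_0m\le C$. The bound for $\Gamma_N^-$ follows by reflection. ∎

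## IV. Modular Duality at the Band Edge

Consider the two commuting operators

$$\mathcal L\beta=a(x+\tfrac\sigma2)\beta(x+\sigma)+a(x-\tfrac\sigma2)\beta(x-\sigma)+(V-E)\beta,$$

$$\tilde{\mathcal L}\beta=\tilde a(x+\tfrac12)\beta(x+1)+\tilde a(x-\tfrac12)\beta(x-1)+(\tilde V-\tilde E)\beta .$$

The dual coefficients are

$$\tilde a(x)=\tilde t_a+2\cos\frac{2\pi x}\sigma,\qquad \tilde V(x)=2\tilde t_b\cos\frac{2\pi x}\sigma,\qquad \tilde t_{a,b}=2\cos\frac{2\pi\theta_{a,b}}\sigma ,$$

and $\tilde E$ is the top of the dual spectrum.

Read the dual equation along the sites $x,x-1,x-2,\dots$ and use $1/\sigma=1+\sigma$. Up to the gauge $(-1)^k$, it becomes Eq. (1) with couplings $(-\tilde t_a,\tilde t_b)$ and phase $-x/\sigma$. By the second symmetry, **this is the model $S\xi$ at the phase $-x/\sigma+e(\xi)/2$.** In particular, Lemma 1 applies to it. We mark all dual quantities by a tilde.

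For a common solution of the two equations, the Casoratian

$$\epsilon=a(x+\tfrac\sigma2)\,\tilde a(x+\tfrac12)\,\big[\beta(x)\beta(x+1+\sigma)-\beta(x+1)\beta(x+\sigma)\big]$$

has the periods $1$ and $\sigma$. It is therefore constant when $\beta$ is holomorphic in a half-plane.

**Lemma 2.** *For every $\xi$ there is a measurable function $\beta$ on $\mathbb R$ such that $\mathcal L\beta=\tilde{\mathcal L}\beta=0$ and $|\epsilon|=1$ almost everywhere, and*

$$\operatorname{meas}\{|x|\le3:|\beta(x)|>T\}\le CT^{-c}\qquad(T\ge1).$$

Put $q_\pm=(1\pm\sigma)/2$. Let $\mathcal Z$ consist of the positive numbers

$$q_+\pm\theta_a+j\sigma+k\qquad(j,k\ge0)$$

and their negatives, counted with multiplicity. Let $s(x)$ equal $1$ near the origin and change sign at each point of $\mathcal Z$. Comparing sign changes, one finds

$$s(x+\sigma)s(x)=\operatorname{sgn}a(x+\tfrac\sigma2),\qquad s(x+1)s(x)=\operatorname{sgn}\tilde a(x+\tfrac12). \tag{7}$$

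Multiplication by $s$ therefore makes both hoppings positive at once.

Let $P(x)=\prod(1-x^2/z^2)$, where $z$ runs over the positive points of $\mathcal Z$ with $j,k\le9$. Then $\operatorname{sgn}P=s$ on $(-6,6)$. We write $y=\operatorname{Im}x$. The proof of Lemma 2 has three steps.

### A. Construction for generic couplings

In this step constants may depend on the couplings. Assume that $2\theta_a\notin\mathbb Z+\sigma\mathbb Z$, that $\theta_b>0$, and that

$$\prod_{k=1}^K|\sin\pi(k\sigma\pm2\theta_b)|\ge e^{-CK}\qquad\text{for all }K.$$

By the ergodic theorem, these conditions hold for almost all angles.

*A vector bundle.* Consider germs, along an orbit $x+\sigma\mathbb Z$, of meromorphic solutions of $\mathcal L\beta=0$. We allow at most simple poles, and only in $\mathcal Z$.

Each orbit contains at most one bond on which $a$ vanishes. The set $\mathcal Z$ consists exactly of the sites beyond such bonds, as seen from the origin. A germ is therefore determined by arbitrary holomorphic data at two neighboring sites on the near side. These sites can be chosen with $|\operatorname{Re}x|<2$.

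The germs thus form a rank two bundle $\mathcal E$ over the cylinder $\mathbb C/\sigma\mathbb Z$. It carries the nondegenerate pairing

$$\operatorname{Wr}(\beta,\gamma)=a(x+\tfrac\sigma2)\big[\beta(x)\gamma(x+\sigma)-\beta(x+\sigma)\gamma(x)\big].$$

Near $+i\infty$ there are solutions

$$\Phi_\pm=e^{2\pi i\kappa_\pm x}\Big(1+\sum_{k\ge1}f_k^\pm e^{2\pi ikx}\Big),\qquad \sigma\kappa_\pm=q_+\pm\theta_b .$$

The recursion for $f_k^\pm$ has bounded coefficients and the divisors $4\sin\pi k\sigma\,\sin\pi(k\sigma\pm2\theta_b)$. The series therefore converge for large $y$.

We use $\Phi_\pm$ as a frame at $Z=e^{2\pi ix/\sigma}=0$, and their conjugates as a frame at $Z=\infty$. This extends $\mathcal E$ to the Riemann sphere. The function $\operatorname{Wr}(\Phi_+,\Phi_-)/Z$ has the periods $1$ and $\sigma$, so it is constant. It is proportional to $\sin2\pi\theta_b\ne0$. Hence $\operatorname{Wr}\,dx$ is a nondegenerate pairing into the canonical bundle of the sphere.

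*The action of $\tilde{\mathcal L}$.* Each of the three terms of $\tilde{\mathcal L}$ preserves $\mathcal E$ over the cylinder. Indeed, a shift by $\pm1$ moves only the poles with $k=0$ out of $\mathcal Z$, and these are cancelled by zeros of $\tilde a$.

Their sum also preserves the extension to the sphere. Applied to $\Phi_\pm g(Z)$ with $g$ holomorphic, it could only create a term $\Phi_\pm Z^{-1}$. The coefficient of that term is proportional to

$$2\cos2\pi\big(\kappa_\pm-\tfrac1{2\sigma}\big)+\tilde t_b=0 .$$

Finally, a shift of the integration variable shows that $\tilde{\mathcal L}$ is symmetric for the pairing $\int\operatorname{Wr}$ over the circle $\mathbb R/\sigma\mathbb Z$.

*The jump measure.* Choose $x_0$ at which Lemma 1 holds for both equations. By Eq. (7), the function

$$\Psi(x_0+j\sigma+k)=s(x_0+j\sigma+k)\,\psi_j\tilde\psi_k$$

solves both. For fixed $k$, it defines a vector $\Psi_k$ in the fiber of $\mathcal E$ over $x_0+k$. The norm of $\Psi_k$ grows subexponentially in $k$.

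For $\eta>0$, let $\mu_\eta$ be a positive multiple of the $\mathcal E$-valued measure

$$\sum_ke^{-\eta|k|}\Psi_k\,\delta_{x_0+k}$$

on the circle. Evaluating it at the sites and multiplying by $P$ gives a positive measure $\nu_\eta$ on $(-6,6)$. We normalize by $\nu_\eta([-2,2])=1$.

Two sites in $(-2,2)$ determine a vector of $\mathcal E$, so the total variation of $\mu_\eta$ is bounded. That of $\tilde{\mathcal L}\mu_\eta$ is $O(\eta)$. Let $\mu$ be a weak limit as $\eta\to0$. Then $\tilde{\mathcal L}\mu=0$, and the associated positive measure is nonzero.

*The common solution.* The operator $\tilde{\mathcal L}$ acts on the finite-dimensional space $H^0(\mathcal E)$ of global sections. If it has a kernel there, we take a nonzero $\beta$ in that kernel.

Otherwise it is invertible on $H^0(\mathcal E)$. Its symmetry and $\tilde{\mathcal L}\mu=0$ then give $\int\operatorname{Wr}(\mu,\gamma)=0$ for all $\gamma\in H^0(\mathcal E)$. By Serre duality there is a section $\beta_0$, holomorphic off the circle, with jump $2\pi i\mu$. The section $\tilde{\mathcal L}\beta_0$ has no jump, so it lies in $H^0(\mathcal E)$. Subtracting its preimage in $H^0(\mathcal E)$ from $\beta_0$ gives a section $\beta$ with $\tilde{\mathcal L}\beta=0$.

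In both cases we may symmetrize under complex conjugation. We obtain a nonzero common solution, holomorphic for $y>0$, which is $O(e^{-2\pi\kappa_-y})$ as $y\to\infty$ in vertical strips. For each $R<6$ it has the form

$$b(x):=P(x)\beta(x)=\int_{[-R,R]}\frac{d\nu(t)}{t-x}+A(x)\qquad(|\operatorname{Re}x|<R). \tag{8}$$

Here $\nu\ge0$, and $A$ is holomorphic in the strip and real on the real axis.

### B. Compactness

Let a sequence of generic angles converge to any point $(\theta_a,\theta_b)$ of the closed triangle (2). Choose $\kappa$ by

$$\sigma\kappa=q_+-\theta_b-\eta,\qquad 0<\eta<\sigma/8,$$

in such a way that $\sigma\kappa\notin q_+\pm\theta_b+\mathbb Z$. Normalize the solutions by

$$\max\Big\{\sup_{0<y\le1}y|b|,\ \sup_{y\ge1}e^{2\pi\kappa y}|\beta|\Big\}=1,$$

where both suprema are over $|\operatorname{Re}x|\le2$.

The equation $\mathcal L\beta=0$ extends these bounds to any vertical strip, losing only a fixed power of $1/y$ near the real axis. The jumps $\nu$ are thus bounded as distributions. Since they are positive, $\nu([-4,4])$ is bounded.

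With $R=4$, the functions $A$ are holomorphic and bounded by a power of $1/|y|$, so they are locally bounded. A subsequence therefore converges to a common solution $\beta$ of the limiting equations, again of the form (8).

We claim that $\beta\not\equiv0$. Otherwise $\nu([-3,3])\to0$, and the first supremum tends to zero. The second must then be approached at heights tending to infinity. Translating these heights to zero and rescaling, we obtain a nonzero entire solution of

$$e^{-i\pi\sigma}\gamma(x+\sigma)+e^{i\pi\sigma}\gamma(x-\sigma)+t_b\gamma(x)=0 .$$

On vertical strips it is $O(e^{-2\pi\kappa y})$ for all real $y$.

This equation factors into two first order equations. The entire solutions of each are Fourier series in $e^{2\pi i\kappa'x}$ with $\sigma\kappa'\in q_+\pm\theta_b+\mathbb Z$. Since $\kappa'\ne\kappa$, the bound forces every coefficient to vanish. Applying this twice gives $\gamma=0$, a contradiction.

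### C. The Casoratian does not vanish

Suppose that the limit $\beta$ has $\epsilon=0$. Let $\chi$ be the trapezoid $1_{[-1/2,1/2]}*1_{[-\sigma/2,\sigma/2]}$, and put

$$h(y)=\int\chi(t)\log|\beta(t+iy)|\,dt .$$

We have $\chi''=\delta_{q_+}+\delta_{-q_+}-\delta_{q_-}-\delta_{-q_-}$. Thus $\epsilon=0$ implies $\int\chi''\log|\beta|\,dt=0$. Since $\log|\beta|$ is subharmonic, $h$ is convex. The decay of $\beta$ and $\int\chi=\sigma$ then give

$$h'(y)\le-2\pi\sigma\kappa\qquad(y>0). \tag{9}$$

We next bound $h'(0+)$ from below. In the strip $|\operatorname{Re}x|<3$ we can write $b=B_1B_2$ with the following properties. The factor $B_1$ is nonzero with $0\le\arg B_1\le\pi$ in the upper half-plane. The factor $B_2$ is holomorphic in the strip and real on the axis.

To see this, approximate $\nu$ by finite sums of atoms. The approximating function has a real zero between any two consecutive atoms. The atoms in $(-3,3)$, with one such zero in each gap, define a rational function $B_1$ with $\operatorname{Im}B_1\ge0$ and $|B_1(i)|=1$. Locally $|B_1|^{\pm1}\le C/|y|$. The quotients $B_2$ are holomorphic and $O(y^{-2})$, hence locally bounded. We can now pass to the limit.

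Put $J=[-q_+,-q_-]$, an interval of length $\sigma$. For small $y$, the Cauchy–Riemann equations give

$$h'(y)=\int_J\big[\arg\beta(t+iy)-\arg\beta(t+1+iy)\big]\,dt .$$

As $y\to0$, the factor $1/P$ contributes $-\pi\sum_{z\in\mathcal Z}\chi(z)=-2\pi\theta_a$. Only the points $\pm(q_+-\theta_a)$ enter this sum.

The factor $b$ contributes $\int_J\Delta\,dt$, where $\Delta(t)=\arg b(t+i0)-\arg b(t+1+i0)$. The part of $\Delta$ due to $B_1$ is at least $-\pi$. The part due to $B_2$ is $\pi$ times a number of real zeros. Hence $\Delta\ge-\pi$.

This bound improves on half of $J$. The boundary function

$$r(t)=\frac{s(t+1)\beta(t+1)}{s(t)\beta(t)}$$

has argument $-\Delta$ modulo $2\pi$. It has period $\sigma$ because $\epsilon=0$. It also satisfies

$$|\tilde a(t+\tfrac12)|\,r(t)+\frac{|\tilde a(t-\frac12)|}{r(t-1)}=\tilde E-\tilde V(t)\ge0 .$$

The set where $\operatorname{Re}r<0$ is therefore disjoint from its translate by $1$, and fills at most half a period. On the rest of $J$ we have $\Delta\ge-\pi/2$. Consequently

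$$h'(0+)\ge-2\pi\theta_a-\tfrac34\pi\sigma .$$

Comparison with Eq. (9) yields $\theta_a+\theta_b\ge\frac12+\frac\sigma8-\eta>\frac12$. This contradicts Eq. (2), so $\epsilon\ne0$.

We can now finish the proof of Lemma 2. Rescale each generic solution so that $|\epsilon|=1$. By Steps B and C and the compactness of the triangle, $\nu([-4,4])$ and $\sup_{[-3,3]}|A|$ are bounded by a single constant. The limits found in Step B give solutions with the same bounds for all remaining couplings.

Take the boundary values of these solutions on the real axis. The Cauchy integral in Eq. (8) obeys the weak $L^1$ inequality. The polynomial $P$ has fixed degree and $P(0)=1$, so the set where $|x|\le3$ and $|P|<1/T$ has measure at most $CT^{-c}$. These two facts give the stated tail bound. ∎

## V. One Step of the Renormalization Flow

We now prove Theorem 1. Write $U_N\simeq U_N'$ if $|U_N-U'_N|\le CN^{-c}$ on $|x|\le\frac52$, outside a set of measure $CN^{-c}$. Below we also use this relation at phases shifted by $O(1/N)$, which shrinks the interval only slightly.

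For almost every $x$, the array $(s\beta)(x+j\sigma+k)$ solves both equations with positive hoppings. Hence

$$(s\beta)(x+j\sigma+k)=\psi_j\tilde\psi_k\big(A_0+A_1R_j+A_2\tilde R_k+A_3R_j\tilde R_k\big). \tag{10}$$

The coefficients depend on $x$ and satisfy $A_0=(s\beta)(x)$ and $|A_0A_3-A_1A_2|=|\epsilon|=1$.

Let $M$ be the integer nearest to $N\sigma$, and put $x'=x+N\sigma-M$. We take $(j,k)=(N,-M)$ in Eq. (10).

First we show that $A_3=0$ almost everywhere. By Lemma 1, $\Gamma_N^+(x)$ and $\tilde\Gamma_M^-(x)$ increase to infinity. Where $A_3\ne0$, Eqs. (4) and (10) therefore give

$$|\beta(x')|\sim|A_3|\,\big[\Gamma_N^+(x)\tilde\Gamma^-_M(x)\,\Gamma_N^-(x')\tilde\Gamma_M^+(x')\big]^{1/2}.$$

The right side tends to infinity in measure on that set. By the tail bound of Lemma 2, the set is null.

Thus $|A_1A_2|=1$. Put $W(x)=\log|A_2/A_1|$ and divide Eq. (10) by $\psi_N\tilde\psi_{-M}(\Gamma^+_N\tilde\Gamma_M^-)^{1/2}$. Using Eq. (4) and $|\log t|\le|t^{1/2}-t^{-1/2}|$, we get

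$$\Big|\log\frac{\Gamma_N^+(x)}{\tilde\Gamma_M^-(x)}-W(x)\Big|\le\frac{|\beta(x)|}{\sqrt{\Gamma_N^+(x)\tilde\Gamma_M^-(x)}}+\frac{|\beta(x')|}{\sqrt{\Gamma_N^-(x')\tilde\Gamma_M^+(x')}} .$$

The same argument applies to $(j,k)=(-N,M)$. Lemmas 1 and 2 then give

$$\log\Gamma_N^\pm(x)\simeq\log\tilde\Gamma_M^\mp(x)+W(x). \tag{11}$$

Next we show that $W$ varies slowly. Let $L=\lfloor\sqrt N\rfloor$ and

$$g_L=\Big(\frac1{\Gamma_L^+}+\frac1{\Gamma_L^-}\Big)^{-1}=\frac{G(-L,0)\,G(0,L)}{G(-L,L)} .$$

By Eq. (11), $W\simeq\log g_L-\log\tilde g_{L'}$, where $L'$ is the integer nearest to $L\sigma$. Both $g_L$ and $\tilde g_{L'}$ are moduli of ratios of trigonometric polynomials of degree $O(L)$. A shift by $\delta$ changes the logarithm of each linear factor by $O(|\delta|\log(1/|\delta|))$ in $L^1$. Therefore

$$W(x+\delta)\simeq W(x)\qquad\text{for }|\delta|\le C/N. \tag{12}$$

Now let $N=F_{n+1}$ and $M=F_n$, so that $|x'-x|\le C/N$. Equations (4), (11) and (12) give

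$$\log G(0,N)\simeq\log\tilde G(-M,0)+W(x),\qquad \log\psi_N\simeq\log\tilde\psi_{-M}.$$

By Eq. (12), $W$ cancels in the ratios that define $c_{n+1}$ and $d_{n+1}$. The signs also agree. By Eq. (7), the product of the signs of the $N$ direct and $M$ dual hoppings is $s(x)s(x')$. This equals $1$ outside a set of measure $O(1/N)$.

So $c_{n+1}$, $d_{n+1}$ and $\zeta_{n+1}$ agree, up to exponentially small errors, with the level $n$ quantities of the dual equation read backwards. That equation is the model $S\xi$ at the phase $-x/\sigma+e(\xi)/2$. The change $x\to-x/\sigma$ carries the scale $(-\sigma)^{n+1}$ to $(-\sigma)^n$. Integrating over $w$ proves Theorem 1. ∎

To iterate the theorem, we lift the phase to a torus. For $z=(z_1,z_2)\in[0,1)^2$, put

$$p(z)=z_1+\sigma z_2,\qquad T_\xi z=\big(-z_1-z_2+\tfrac12e(\xi),\,-z_1\big)\bmod1 .$$

The map $T_\xi$ is a hyperbolic affine map of the torus and preserves area. If $z$ is uniformly distributed, so is $p(z)$ modulo $1$.

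The difference between $p(T_\xi z)$ and $-p(z)/\sigma+e(\xi)/2$ takes finitely many values, all in $\mathbb Z+\sigma\mathbb Z$. Such shifts are harmless. The second state in Theorem 1 has period $\sigma$ in $x$, so a shift of the phase by $\sigma$ changes $X_n$ by at most $C\rho^n$ in the mean. We conclude that

$$\int\operatorname{dist}\big(X_{n+1}(\xi,p(z)),\,X_n(S\xi,p(T_\xi z))\big)\,dz\le C\rho^n. \tag{13}$$

## VI. Higher Order Limit Cycles

Let $\Lambda_n(\xi)$ be the distribution of $X_n(\xi,\phi)$ for uniformly distributed $\phi$. By equidistribution, it also gives the statistics of $|c_n|$ and $|d_n|$ over the lattice sites at any fixed phase with nonzero hoppings. This includes $\phi=1/2$.

Let $D$ be the Wasserstein distance associated with $\operatorname{dist}$. Equation (13) gives

$$D\big(\Lambda_{n+1}(\xi),\Lambda_n(S\xi)\big)\le C\rho^n. \tag{14}$$

**Theorem 2.** *Consider any point of the closed C phase.*

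*(a) If $r_a,r_b\in\mathbb Q(\sqrt5)$, then $\Lambda_n$ converges exponentially to a limit cycle.*

*(b) If $r_a\notin\mathbb Q(\sqrt5)$, then $\Lambda_n$ does not approach any finite set.*

On the lines $\lambda=0$, $\lambda=1$ and CE we have $r_b=\frac14$, $r_a$ and $0$, respectively. On these lines a limit cycle therefore occurs **if and only if** $r_a\in\mathbb Q(\sqrt5)$. Aubry duality exchanges $r_a$ and $r_b$. So a general point and its dual both have limit cycles exactly when both angles lie in $\mathbb Q(\sqrt5)$.

*Proof of (a).* We use the standard argument for Pisot expansions [14]. The numbers $S^n(u)$ have bounded denominators. Their Galois conjugates evolve by $t\mapsto-\sigma t\pm\frac12$ and stay bounded. The orbit of $\xi$ is therefore eventually periodic.

If $S^k\xi$ has the same couplings as $\xi$, up to a common sign, then Eq. (14) gives $D(\Lambda_{n+k}(\xi),\Lambda_n(\xi))\le Ck\rho^n$. Hence $\Lambda_n$ converges along each residue class modulo $k$. An initial transient only shifts the index.

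*Proof of (b).* Consider the sign correlation

$$K_n(w)=\int_0^1\operatorname{sgn}\big[c_n(\phi)\,c_n(\phi+w(-\sigma)^n)\big]\,d\phi .$$

As an element of $L^1[0,3]$, it depends continuously on $\Lambda_n$.

Put $N=F_{n-1}$. The function $c_n$ changes sign on two families of $N$ points,

$$\tfrac12\pm\theta_a-(k+\tfrac12)\sigma,\qquad F_n\le k<F_{n+1}.$$

Within each family the gaps are $\sigma^{n-2}$ and $\sigma^{n-3}$. For $0\le w\le\sigma^{-2}$, a window of length $w\sigma^n$ contains at most one point of each family. Writing $\|\cdot\|$ for the distance to $\mathbb Z$, we get

$$K_n(w)=1-4Nw\sigma^n+4\sum_{|j|<N}(N-|j|)\big(w\sigma^n-\|2\theta_a+j\sigma\|\big)_+ .$$

This function is convex and piecewise linear, with a bounded number of kinks.

By the bound on the gaps, there are integers $j$ and $l$ with $|j|\le N/2$ such that

$$y_n=\sigma^{-n}(2\theta_a+j\sigma+l)$$

satisfies $|y_n|\le\sigma^{-3}/2<\sigma^{-2}$. The corresponding term produces a kink of size at least $c$ at $|y_n|$. If $\Lambda_n$ approaches a finite set, then so does $K_n$, and hence so does $y_n$. Write $y_n=\bar y_n+o_n$, with $\bar y_n$ in that finite set and $o_n\to0$.

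The numbers $y_{n+1}-y_n/\sigma$ lie in $\mathbb Z[\sigma]$. They and their conjugates are bounded, so they take finitely many values. The same is then true of $o_{n+1}-o_n/\sigma$, which must eventually vanish. Since $o_n\to0$, this forces $o_n=0$ for large $n$.

Thus $y_n=y_{n'}$ for some $n\ne n'$. This gives $2\theta_a(\sigma^{-n}-\sigma^{-n'})\in\mathbb Z[\sigma]$, and so $r_a\in\mathbb Q(\sqrt5)$. ∎

Table I applies the map to the six special points of Ref. [2]. In each row, $S^k\xi$ has the same couplings as $\xi$ up to a common sign, so the period of the cycle divides $k$. The values of $k$ are exactly the periods of the symmetric cycles observed there.

**Table I.** Return of the couplings at the special points.

| Point | $(\lambda,\alpha)$ | $\xi$ | $k$ | $S^k\xi$ |
|---|---|---|---|---|
| C | $(1,1)$ | $(1/2,1/2)$ | 3 | $(1/2,1/2)$ |
| A | $(0,1)$ | $(-1/4,1/4)$ | 6 | $(-1/4,1/4)$ |
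| M | $(1/2,1)$ | $(-1/3,1/3)$ | 12 | $(1/3,-1/3)$ |
| F | $(0,2)$ | $(-5/12,1/12)$ | 12 | $(-1/12,5/12)$ |
| G | $(1,2)$ | $(1/2,1/6)$ | 12 | $(1/2,-1/6)$ |
| H | $(2,2)$ | $(1/3,1/3)$ | 12 | $(-1/3,-1/3)$ |

The entries follow by exact arithmetic from the successive signs along these orbits:

- $1/2\to1/2$: $(+,+,-)$
- $1/4\to1/4$: $(+,-,+,+,-,-)$
- $1/3\to-1/3$: $(+,+,-,-,+,-,+,-,+,-,-,+)$
- $1/12\to5/12$: $(+,-,-,+,+,-,-,+,-,+,+,-)$
- $5/12\to1/12$: $(+,+,-,+,-,+,-,-,+,+,-,-)$

We also use $S^4(1/3)=1/6$ and the oddness of $S$ away from $0$ and $1/2$.

## VII. Strange Attractor of the Renormalization Flow

Let $\hat\xi=(\xi_k)_{k\in\mathbb Z}$ be a two-sided orbit of $S$. Since $S$ is onto, every point of $\Omega$ occurs as $\xi_0$. Let $\hat T$ shift the orbit by one step and apply $T_{\xi_0}$ to $z$.

**Theorem 3.** *There is a single function $\mathcal F(\hat\xi,z)$ with the following properties.*

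*(a) For every $\hat\xi$ and almost every $z$,*

$$\operatorname{dist}\big(X_n(\xi_0,p(z)),\ \mathcal F(\hat T^n(\hat\xi,z))\big)\to0$$

*exponentially fast.*

*(b) There is one probability measure $\varrho$ such that, for almost every point of the C phase and almost every $\phi$,*

$$\frac1N\sum_{n\le N}\delta_{X_n}\to\varrho\quad\text{weakly}.$$

*(c) Even after averaging over the phase, the limiting motion has positive entropy.*

*Proof.* Let $z_{-m}$ be the torus component of $\hat T^{-m}(\hat\xi,z)$, and put $Y_m=X_m(\xi_{-m},p(z_{-m}))$. The torus maps preserve area, so Eq. (13) gives

$$\int\operatorname{dist}(Y_{m+1},Y_m)\,dz\le C\rho^m .$$

Thus $Y_m$ converges almost everywhere to a limit $\mathcal F(\hat\xi,z)$, with mean error at most $C\rho^m$. At the point $\hat T^n(\hat\xi,z)$, the approximant $Y_n$ is exactly $X_n(\xi_0,p(z))$. The Borel–Cantelli lemma now proves (a).

The points $0$ and $\pm\sigma/2$ cut $(-\frac12,\frac12]$ into four intervals $I_1,\dots,I_4$, numbered from the left. They satisfy

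$$S(I_1)=I_2,\qquad S(I_2)=I_3\cup I_4,\qquad S(I_3)=I_1\cup I_2,\qquad S(I_4)=I_3 .$$

The transition graph is strongly connected and has cycles of lengths 2 and 3. So $S$ is a mixing Markov map with an invariant probability measure equivalent to Lebesgue measure. The same holds for its action on $\Omega$.

Extend this measure to two-sided orbits and multiply it by area on the torus. The map $\hat T$ is then mixing. For functions of $\hat\xi$ alone, this is the mixing of the Markov chain. For the remaining correlations, expand in characters of the torus and use the fact that a hyperbolic matrix sends every nontrivial character to infinity. The ergodic theorem and (a) give (b), with $\varrho$ the distribution of $\mathcal F$.

Finally, let $\Lambda(\hat\xi)$ be the distribution of $\mathcal F(\hat\xi,\cdot)$. By (a), $\Lambda_n(\xi_0)$ is asymptotic to the stationary process obtained by evaluating $\Lambda$ on the shifts of $\hat\xi$. If $\Lambda$ were constant almost everywhere, $\Lambda_n$ would converge for almost all couplings. This would contradict Theorem 2(b). A mixing finite Markov chain is a Kolmogorov system, so each of its nontrivial factors has positive entropy [15]. This proves (c). ∎

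The boundary lines CE and AC lie in the diagonals $u=v$ and $u=-v$. The flow on each is therefore driven by a single copy of $S$, and the proof of (b) gives each line its own limiting distribution.

The line AC also has an exactly solvable class. At $\xi=(-\sigma^2/2,\sigma^2/2)$ we have $S\xi=-\xi$, $t_a=2$ and $t_b=-2\cos\pi\sigma$. Here $\psi\equiv1$ solves Eq. (1) with $E=4$. Being positive and bounded, it is the ground state.

Preimages under a mixing Markov map are dense. At a dense set of points of AC, the distribution $\Lambda_n$ therefore tends to a fixed point with all scaling ratios equal to $1$. In the phase-averaged sense, the open segment AC cannot be a single class with nontrivial scaling ratios, as the numerical data of Ref. [2] had suggested.

## VIII. Conclusions

At the band edge, decimation in the critical phase reduces to two copies of the interval map $S$ and a hyperbolic map of the torus. This proves, for almost every phase, the conjecture that one strange attractor describes most of the critical phase. It also gives a dense family of phase-averaged limit cycles, accounts for the observed periods, and classifies the cycles on the boundary with the localized phase.

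Two questions remain open. The first is the convergence of the individual numbers $c_n$ and $d_n$ at exceptional phases, namely $\phi=1/2$ and the tuned phases at which Ref. [2] found period doubling. The second is whether $r_b\notin\mathbb Q(\sqrt5)$ by itself excludes a limit cycle. We have shown this only for the dual flow.
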